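# Saturation of the velocity fluctuations of a charged particle in thermal radiation at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a supraohmic environment the velocity dispersion of a Brownian particle can level off far below its equipartition value. For a charge in blackbody radiation, Hsiang, Wu and Lee derived this saturation by treating the trajectory classically, making the dipole approximation and dropping the self-force. Here we remove all three approximations. We consider a spinless nonrelativistic quantum particle with any fixed charge and ultraviolet cutoff, in the limit of low temperature $T$. The dressed charge is shown to be metastable for times $t\ll T^{-3}/\ln^2(1/T)$, which is the Thomson collision time up to the logarithm. Throughout this period the two-time statistics of its coarse-grained velocity converge to an explicit limit. The thermal dispersion of the limit is given by the Langevin formula with the exact effective mass. The limiting velocity distribution is not Gaussian, because of photon recoil.

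## I. Introduction

A particle in a heat bath is expected to forget its initial state and acquire a thermal velocity distribution. How long this takes depends on the low-frequency spectrum of the bath [1]. In an ohmic bath, friction and noise lead directly to equipartition. Blackbody radiation is supraohmic, and a charge immersed in it first passes through a long intermediate stage.

Hsiang, Wu and Lee [2] studied this stage with a Langevin equation. For the thermal part of the velocity dispersion they found

$$
\langle\Delta v_1^2(t)\rangle_\beta=\frac{2e^2T^2}{3\pi^2m_r^2}\Big[\frac{\pi^2}{6}-\operatorname{Re}\psi^{(1)}(1+iTt)\Big]\;\longrightarrow\;\frac{e^2T^2}{9m_r^2}\quad(t\to\infty),\tag{1}
$$

where $m_r$ is the mass renormalized at order $e^2$ and $\psi^{(1)}$ is the trigamma function. Their derivation uses a classical trajectory and the dipole approximation, and it neglects the self-force.

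Within the dipole approximation the problem is linear, and the self-force can be retained exactly [3]. The effect of smooth switching has also been studied [4]. That approximation conserves the canonical momentum, however, so it cannot tell how long the saturation lasts. Beyond it, the golden rule gives a momentum diffusion proportional to $e^4T^5/m^2$ [5], which overtakes Eq. (1) at times of order $T^{-3}$. Proofs of long-time behavior from a Hamiltonian have been given for weakly coupled lattice particles [6]. We know of no derivation of Eq. (1), or of its range of validity, that controls the full minimal coupling.

In this paper we give such a derivation, with no restriction on the charge. We obtain three results as $T\to0$.

1. The probability that the dressed charge leaves its initial state by time $t$ is at most $o(1)+CT^3\ln^2(m/T)\,t$. This is Eq. (31).
2. As long as this bound is small, the two-time velocity statistics converge uniformly to an explicit limit, Eq. (33). The thermal dispersion of the limit is Eq. (1), with $m_r$ replaced by the exact effective mass.
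3. The limiting velocity distribution is the non-Gaussian law (36).

We build on the zero-temperature theory of the Pauli–Fierz model [7–10]. The infrared estimate in Sec. III B follows Hasler and Siebert [10], the compactness argument follows Gérard [11], and the use of infrared-cutoff Hamiltonians with a gap follows Pizzo [12]. Joining positive and negative frequencies into one variable, and translating in that variable, are ideas of Jakšić and Pillet and of Merkli [13]. Second-quantized propagation observables appear in Ref. [14]. The new steps are the operator bound (13) and its use in the monotonicity estimate (25).

We use Lorentz–Heaviside units with $\hbar=c=k_B=1$, and write $\beta=1/T$ and $\ell=\ln(m/T)$. The temperature is always small. Constants $C$ may depend on the model and on auxiliary choices, but not on $T$ or $t$. Repeated vector indices and polarizations are summed.

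## II. Equations of motion

The particle is minimally coupled to the transverse potential

$$
\mathbf A(\mathbf x)=\int d^3k\;\mathbf g(\mathbf k)\big[e^{i\mathbf k\cdot\mathbf x}a(\mathbf k)+\text{h.c.}\big],\qquad \mathbf g=\frac{\hat\varrho(|\mathbf k|)\,\boldsymbol\epsilon}{\sqrt{16\pi^3|\mathbf k|}} .
$$

The form factor $\hat\varrho$ is real, even, smooth and compactly supported, with $\hat\varrho(0)=1$. At total momentum $\mathbf P$ the Hamiltonian acts on the photon Fock space $\mathcal F$ as

$$
H(\mathbf P)=\frac{(\mathbf P+m\mathbf v)^2}{2m}+H_f,\qquad m\mathbf v=-\mathbf P_f-e\mathbf A(0),\tag{2}
$$

where $H_f$ and $\mathbf P_f$ are the field energy and momentum.

For every $e$, this operator is self-adjoint on $D(\mathbf P_f^2)\cap D(H_f)$ [9,10], and $H(0)$ has at most one ground state [8, Corollary 3.6]. Existence was proved in Ref. [10] and also follows from Sec. III B. We call this state $\psi_0$ and its energy $E$, and put $h=H(0)-E$. Being unique, $\psi_0$ is rotation invariant. The effective mass is defined by

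$$
\frac1{m_*}=\frac1m-2\langle v_1\psi_0,h^{-1}v_1\psi_0\rangle .\tag{3}
$$

At weak coupling $m_*\simeq m+(e^2/3\pi^2)\int_0^\infty dk\,\hat\varrho^2/(1+k/2m)$ [7,15]. This reduces to $m_r$ when the cutoff is far below $m$.

Thermal radiation is the vacuum displaced by a classical Gaussian field with Planck occupation $n$ [16]. We take as the initial state the dressed charge displaced by this field. For $e=0$ it is a factorized state of the kind used in Ref. [2].

The square-integrable functions of the classical field form a second Fock space $\mathcal F'$, whose vacuum $\Omega$ is the constant function. The classical amplitudes act on it as $\sqrt n\,(c_++c_-^*)$. We label the quanta $c_\pm$ by a direction $\hat{\mathbf k}$, a polarization, and a real number $u=\pm|\mathbf k|/T$. Time and space translations of the classical field are generated by $TL$ and $T\boldsymbol{\mathcal P}$, where $L=d\Gamma(u)$ and $\boldsymbol{\mathcal P}=d\Gamma(u\hat{\mathbf k})$.

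Let the total momentum be $T\mathbf p$ with $\mathbf p$ fixed. A wave packet is described by averaging over $\mathbf p$. The initial state is $\Psi=\psi_0\otimes\Omega$, and the generator of the motion and the velocity are exactly

$$
K=h+TL+T\,\mathbf v\cdot\boldsymbol\pi+\frac{T^2}{2m}\boldsymbol\pi^2,\qquad \mathbf V=\mathbf v+\frac Tm\boldsymbol\pi ,\tag{4}
$$

with

$$
\boldsymbol\pi=\mathbf p-\boldsymbol{\mathcal P}-e\phi(\mathbf f),\qquad 
\mathbf f=\hat\varrho(Tu)\,\boldsymbol\epsilon\,\sqrt{\frac{J(u)}{16\pi^3}} .\tag{5}
$$

Here $\phi=c+c^*$ and $J(u)=J_0(u)=|u|/(e^{|u|}-1)$. The Heisenberg equations of $K$ contain the full Lorentz force, including the self-force.

Put $\omega_u=\sqrt{1+u^2}$ and $\mathcal N=1+d\Gamma(\omega_u)$. Since $[\pi_j,\mathcal N]$ is linear in the field,

$$
|\langle\xi,[K,\mathcal N]\xi\rangle|\le CT\|\mathbf V\xi\|\,\|\mathcal N^{1/2}\xi\|.\tag{6}
$$

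The operator $K_+=K+E+2T\mathcal N\ge \tfrac m2\mathbf V^2+T\mathcal N$ is of the same type as (2), with positive boson energies. By Eq. (6), $\pm i[K,K_+]\le CT^{3/2}K_+$. The commutator theorem [17] then shows that $K$ is essentially self-adjoint on vectors with finitely many quanta of bounded energy. It also shows that $\langle K_+\rangle$ grows by at most a factor $e^{CT^{3/2}|t|}$. Operator identities below are established on this core and extended by closure.

The instantaneous velocity is dominated by vacuum fluctuations at the cutoff scale, so we average it over a thermal time:

$$
\bar V(t)=\int d\tau\,w(\tau)\,V_1(t+\beta\tau).\tag{7}
$$

The window $w$ is real, even, smooth and compactly supported, with unit integral. We write $\hat w(u)=\int d\tau\,w(\tau)e^{iu\tau}$. The operator $\bar V=\bar V(0)$ is symmetric on $D(K_+^{1/2})$ and commutes with complex conjugation in the momentum representation. It therefore has self-adjoint extensions, and we may use any of them.

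It is useful to move the soft vacuum modes into $\mathcal F'$. Fix $M\ge1$ and put $\sigma=MT$. Let $0\le\theta\le1$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For each $\mathbf k$, rotate the pair $(a,c_+)$ so that

$$
a+\sqrt n\,c_+=\theta a'+\sqrt{1+n-\theta^2}\,c'_+,\qquad\theta=\theta(|\mathbf k|/\sigma).
$$

This rotation preserves the field energy and momentum. Up to a constant in $K$, Eqs. (4) and (5) keep their form, with $\mathbf g$ replaced by $\theta\mathbf g$ and $J$ by

$$
J_M(u)=\frac{u}{1-e^{-u}}-u\,\theta(u/M)^2 .\tag{8}
$$

This function is smooth and positive, and it decays exponentially. The photons $a'$ below $\sigma$ decouple and may be left empty.

The rotation is the identity above $2\sigma$, so it tends strongly to $1$ as $T\to0$. We show below that the ground state $\psi_\sigma$ of the remaining photons tends to $\psi_0$. The initial state thus becomes $\psi_\sigma\otimes\Omega+o(1)$. We write $M=0$ for the unrotated description.

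## III. Dressing by vacuum fluctuations

By a truncation at scale $\sigma$ we mean the model (2) restricted to photons with $|\mathbf k|\ge\sigma$, with coupling $\vartheta\mathbf g$. Here $\vartheta$ is radial, $0\le\vartheta\le1$, and $\vartheta=1$ above $2\sigma$. The case $\sigma=0$ is the original model. In this section $h$, $\mathbf v$ and $E$ refer to any truncation with small $\sigma$, and the constants do not depend on which one.

### A. Sum rule

Let $\Pi_1,\Pi_2,\Pi_3$ be self-adjoint operators on another Hilbert space. They need not commute. Then

$$
\frac1{2m}(m\mathbf v+\boldsymbol\Pi)^2+H_f\ge E .\tag{9}
$$

When the $\Pi_j$ are numbers, this is the known energy inequality [8,9], and the same idea gives the general case. In the representation where the electric field is diagonal, $e^{-xH_f}$ and $e^{ixv_j}$ preserve positivity [8,9]. The operator $e^{-x(mv_j+\Pi_j)^2}$ is a Gaussian average over $z$ of $e^{izmv_j}\otimes e^{iz\Pi_j}$. Its action on a vector-valued function $\Phi$ is therefore bounded, pointwise in norm, by the action of $e^{-x(mv_j)^2}$ on $|\Phi|$. The product formula for form sums [18] extends this bound to the full semigroup, which proves Eq. (9).

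Taking $\boldsymbol\Pi=\pm P\hat{\mathbf k}$ with $P>0$, and then $P=\sqrt{2m\lambda}$, we find

$$
\pm\hat{\mathbf k}\cdot\mathbf v\le\frac hP+\frac P{2m},\qquad 
\big\|(h+\lambda)^{-1/2}v_j(h+\lambda)^{-1/2}\big\|\le(2m\lambda)^{-1/2}.\tag{10}
$$

In particular $0\le1/m_*\le1/m$. We also have the elementary bound $\mathbf v^2\le C(h+1)$.

### B. Gap

Let $\chi_\lambda$ be the spectral projection of $h$ on $[0,\lambda]$, and let $\psi=\chi_{\sigma/2}\psi$ be a unit vector, with $\sigma>0$. By Eq. (9), $R(\mathbf k)=(H(-\mathbf k)-E+|\mathbf k|)^{-1}$ has norm at most $1/|\mathbf k|$. Iterating the identity $a(\mathbf k)h=R(\mathbf k)^{-1}a(\mathbf k)-e\vartheta\,\mathbf g\cdot\mathbf v$ gives

$$
a(\mathbf k)\psi=e\vartheta\sum_{n\ge0}R(\mathbf k)^{n+1}\,\mathbf g(\mathbf k)\cdot\mathbf v\,h^n\psi .\tag{11}
$$

The series converges because $\|h\chi_{\sigma/2}\|\le|\mathbf k|/2$.

We have $H(-\mathbf k)-E=\tfrac12h+\tfrac12[H(-2\mathbf k)-E]-\mathbf k^2/2m$. Hence $R(\mathbf k)^{-1}\ge\tfrac12(h+|\mathbf k|)$ for $|\mathbf k|\le m$. Together with Eq. (10) this gives $\|R(\mathbf k)v_j\chi_{\sigma/2}\|\le C|\mathbf k|^{-1/2}$, so

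$$
\|a(\mathbf k)\psi\|\le C|\hat\varrho|/|\mathbf k| .
$$

The right side is square integrable. The mean photon number is therefore bounded, and at most $C\delta$ of it lies below $|\mathbf k|=\delta$.

Now take a sequence of such vectors with $\sigma\to0$. For $|\mathbf k|\ge\delta$ the terms $n\ge1$ in Eq. (11) tend to zero, and $R(\mathbf k)$ is uniformly Lipschitz in $\mathbf k$. Approximate $R$ by a step function. For every $\varepsilon>0$ this yields a finite-rank one-photon projection $j$ with $\langle\psi,d\Gamma(1-j)\psi\rangle\le\varepsilon$ for all late terms of the sequence. Since $1-\Gamma(j)\le d\Gamma(1-j)$ and the photon number is bounded, the sequence has a norm-convergent subsequence.

Extend the truncated Hamiltonian to all of $\mathcal F$ by including the soft modes without coupling them. By Eq. (9) this does not change $E$. The resulting form differs from the original $H(0)$ by at most $C\sigma^{1/2}(H(0)+1)$. Every limit vector is therefore a ground state of $H(0)$.

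If $\chi_{\sigma/2}$ had rank two or more along a sequence, we would obtain two orthogonal ground states. This contradicts uniqueness. For all small $\sigma>0$ we conclude that

$$
\chi_{\sigma/2}=|\psi_\sigma\rangle\langle\psi_\sigma|,\qquad h\psi_\sigma=0 .\tag{12}
$$

The same estimates show that $\psi_\sigma\to\psi_0$ in the form norm, for suitable phases. They also show that $(h+\delta)^{-1}$ converges as a map from $\mathcal F$ into the form domain. Rotation invariance gives $\langle\psi_\sigma,\mathbf v\psi_\sigma\rangle=0$.

### C. Supraohmic bound

The sum rule bounds the velocity of states of energy $\lambda$ by $C\sqrt\lambda$. We now improve this to

$$
\|\chi_\lambda v_j\chi_\lambda\|\le C\min(\lambda,\sqrt\lambda).\tag{13}
$$

For $\lambda\le\sigma/2$ the left side vanishes. For $\lambda$ bounded away from zero the claim follows from Eq. (10). It remains to treat small $\lambda>\sigma/2$.

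Split the photons at $|\mathbf k|=8\lambda$. A prime denotes the truncated model above this scale, and a subscript $s$ denotes the modes below it. Then

$$
H(0)-E'=h'+H_s+\mathbf v'\cdot\boldsymbol\Pi+\frac{\boldsymbol\Pi^2}{2m},\qquad \mathbf v=\mathbf v'+\frac{\boldsymbol\Pi}m,\tag{14}
$$

where $\boldsymbol\Pi=-\mathbf P_s-e\mathbf A_s$. Equation (9), together with the primed ground state as a trial state, gives $0\le E-E'\le C\lambda^2$.

We first bound the soft energy. For $0\le x\le1/\lambda$, conjugation by $e^{xH_s}$ turns $\mathbf A_s$ into $\mathbf A_1+i\mathbf A_2$. Both fields are self-adjoint, and their couplings carry the factors $\cosh x|\mathbf k|$ and $\sinh x|\mathbf k|$. Since $\mathbf A_2^2\le C\lambda(H_s+\lambda)$, Eq. (9) gives

$$
\operatorname{Re}\big(e^{xH_s}he^{-xH_s}\big)\ge\tfrac12H_s-C\lambda^2 .
$$

These forms are analytic in $x$ with a common domain, so the semigroup of $h$ preserves the domains of the weights [19]. Differentiating $\|e^{xH_s/2}e^{-xh}\xi\|^2$ in $x$ shows that $\|e^{H_s/2\lambda}e^{-h/\lambda}\|\le C$. Thus $\|H_s^n\chi_\lambda\|$ and $\|\Pi_j^n\chi_\lambda\|$ are at most $C\lambda^n$ for $n=1,2$.

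For a unit vector $\psi=\chi_\lambda\psi$, Eq. (14) now gives $\|h'\psi\|\le C\lambda(1+\|h'\psi\|)^{1/2}$. Hence

$$
\|h'\psi\|\le C\lambda,\qquad \|(h'+\lambda)^{1/2}\Pi_j\psi\|^2\le\|(h'+\lambda)\psi\|\,\|\Pi_j^2\psi\|\le C\lambda^3 .\tag{15}
$$

Let $Q$ project on the primed ground state, and put $X=Q^\perp\chi_\lambda$. By Eq. (12), $B=h'+H_s\ge4\lambda$ on the range of $Q^\perp$. Equation (14) reads

$$
BX=X\,(H(0)-E')\chi_\lambda-Q^\perp\big(\mathbf v'\cdot\boldsymbol\Pi+\boldsymbol\Pi^2/2m\big)\chi_\lambda ,
$$

and $\|(H(0)-E')\chi_\lambda\|\le2\lambda$. Multiply by $B^{-1/2}$ and absorb the first term on the right into the left side. With Eqs. (10) and (15) we obtain

$$
\|(h'+\lambda)^{1/2}Q^\perp\chi_\lambda\|\le C\lambda .\tag{16}
$$

Because $Q\mathbf v'Q=0$, every nonzero matrix element of $\chi_\lambda\mathbf v'\chi_\lambda$ contains a factor $Q^\perp$. By Eqs. (10) and (16) it is at most $C\lambda^{-1/2}\cdot\lambda^{1/2}\cdot\lambda$. The term $\boldsymbol\Pi/m$ is also $O(\lambda)$. This proves Eq. (13).

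We need two consequences. First, the spectral measure $\mu$ of $h$ in the vector $v_1\psi_\sigma$ obeys $\mu([0,\lambda])\le C\lambda^2$. In particular the integral in Eq. (3) is finite.

Second, writing $e^{-xh}=\int_0^\infty d\lambda\,xe^{-x\lambda}\chi_\lambda$ gives $\|e^{-xh}v_je^{-xh}\|\le C\min(x^{-1},x^{-1/2})$. The self-adjoint operator $y_j=\int_0^\infty dx\,e^{-x(h+T)}v_je^{-x(h+T)}$ therefore satisfies

$$
v_j=(h+T)y_j+y_j(h+T),\qquad\|y_j\|\le C\ell,\qquad\|(h+1)y_j(h+1)^{-1}\|\le C\ell .\tag{17}
$$

The last bound follows from the first two relations.

## IV. Velocity fluctuations

### A. Times of order $\beta$

Write $\mathcal K=K/T=\mathcal K_0+U$, with $\mathcal K_0=h/T+L$ and $U=\mathbf v\cdot\boldsymbol\pi+T\boldsymbol\pi^2/2m$. Let $r$ and $r_0$ be the resolvents of $\mathcal K$ and $\mathcal K_0$ at a point $\zeta$ with $|\operatorname{Im}\zeta|=1$. Put $G=1+h/T$ and $\mathcal I\varphi=\psi_\sigma\otimes\varphi$ for $\varphi\in\mathcal F'$.

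In this subsection, bounds are understood up to finitely many powers of $\mathcal N$ acting on the initial vector and up to a polynomial in the spectral parameters. Equation (10) gives

$$
\begin{gathered}
G^{1/2}r_0G^{1/2},\quad UG^{-1/2},\quad V_jG^{-1/2}=O(1),\\
G^{-1/2}UG^{-1/2},\quad G^{-1/2}V_jG^{-1/2}=O(T^{1/2}).
\end{gathered}\tag{18}
$$

These bounds persist with any power of $\mathcal N$ on the left. From $r=r_0-r_0Ur_0+rUr_0Ur_0$ we obtain

$$
r-r_0=O(T^{1/2}).\tag{19}
$$

It follows, as usual for resolvent convergence, that $F(\mathcal K)\mathcal I\varphi-\mathcal IF(L)\varphi\to0$ for bounded continuous $F$. For $F(x)=e^{-ix\tau}$ the convergence is uniform on bounded intervals of $\tau$.

We also need one bound on the full resolvent. Let $\eta=r\xi$. The imaginary part of $\langle\mathcal N\eta,(\mathcal K-\zeta)\eta\rangle$ and Eq. (6) give $\|\mathcal N^{1/2}\eta\|\le\|\mathcal N^{1/2}\xi\|+C\|\mathbf V\eta\|$. On the other hand, $\tfrac m2\mathbf V^2\le K+E+T\mathcal N$. For small $T$ these combine to

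$$
\|\mathbf Vr\xi\|\le C(1+|\zeta|)\,\|\mathcal N^{1/2}\xi\| .\tag{20}
$$

The calculation is first made for $\xi\in D(K_+^{1/2})$, a space that $r$ preserves, and then extended by density.

Let $\varphi$ have finitely many quanta of bounded energy. Cauchy's formula gives

$$
\bar Ve^{-\mathcal K^2}\mathcal I\varphi=\oint\!\!\oint\frac{d\zeta'd\zeta}{(2\pi i)^2}\,\hat w(\zeta'-\zeta)\,e^{-\zeta^2}\,r'V_1r\,\mathcal I\varphi ,
$$

where a prime denotes evaluation at $\zeta'$. Both contours bound the strip $|\operatorname{Im}\zeta|\le1$, and the weight decays faster than any power.

Expand each resolvent, keeping remainders with four factors of $U$. By Eqs. (18) and (20), the remainders and all terms with at least two factors of $U$ are $O(T^{3/2})$. Hence

$$
\begin{aligned}
\beta\,r'V_1r\,\mathcal I\varphi={}&\beta\,r_0'v_1r_0\,\mathcal I\varphi\\
&+r_0'\Big[\frac{\pi_1}m-\beta\,\pi_jv_jr_0'v_1-\beta\,v_1r_0v_j\pi_j\Big]r_0\,\mathcal I\varphi+O(T^{1/2}).
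\end{aligned}\tag{21}
$$

The last two terms in the bracket renormalize the mass. We claim that

$$
G^{-1/2}\Big[\beta\,v_ir_0v_j-\frac{\delta_{ij}}2\Big(\frac1m-\frac1{m_*}\Big)\Big]\mathcal I\longrightarrow0 .\tag{22}
$$

To see this, replace $\beta r_0=(h+T(L-\zeta))^{-1}$ by $(h+\delta)^{-1}$, where $\delta\ge T$. By Eq. (10), the square of the error is bounded by a constant times

$$
\int d\mu(\lambda)\,\frac{\delta^2}{(\lambda+T)(\lambda+\delta)^2}\le C\delta .
$$

For fixed $\delta$, the vector $v_i(h+\delta)^{-1}v_j\psi_\sigma$ converges as $T\to0$. Its component along $\psi_\sigma$ is $\delta_{ij}\int d\mu/(\lambda+\delta)$. By Eq. (3), this tends to the constant in Eq. (22) when $T\to0$ and then $\delta\to0$.

The orthogonal component is suppressed by $G^{-1/2}$. Indeed $G^{-1}\le\lambda/(h+\lambda)$ for $T\le\lambda$. In the original model the right side tends strongly to the projection on $\psi_0$ as $\lambda\to0$. This proves Eq. (22).

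The bracket in Eq. (21) may thus be replaced by $\pi_1/m_*$. Performing the contour integrals gives

$$
\beta\bar Ve^{-\mathcal K^2}\mathcal I\varphi=\mathcal I\,\frac{\bar\pi}{m_*}e^{-L^2}\varphi+\beta\,\hat w(h/T)v_1\psi_\sigma\otimes e^{-L^2}\varphi+o(1),\tag{23}
$$

where $\bar\pi=\int d\tau\,w(\tau)e^{iL\tau}\pi_1e^{-iL\tau}$, evaluated with $\hat\varrho=1$. So far we have used neither the gap nor the evenness or normalization of $w$. Equation (23) therefore holds for $M=0$ as well, and for any real smooth window of compact support.

For $M\ge1$, the measure $\mu$ is supported above $MT/2$ and obeys $\mu([0,\lambda])\le C\lambda^2$. The second term in Eq. (23) then has norm at most $\varepsilon_M\|e^{-L^2}\varphi\|$, where $\varepsilon_M\to0$ as $M\to\infty$.

The vectors $e^{-L^2}\varphi$ form a core for $\bar\pi$. Equation (23) thus compares the resolvents of $\beta\bar V$ and $\bar\pi/m_*$ at $\pm i$, with error $\varepsilon_M+o(1)$. Polynomials in these resolvents approximate any continuous function $F$ vanishing at infinity. Hence, for all $\varphi\in\mathcal F'$,

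$$
\limsup_{T\to0}\big\|F(\beta\bar V)\mathcal I\varphi-\mathcal IF(\bar\pi/m_*)\varphi\big\|\le\varepsilon_M(F)\|\varphi\|,\qquad\lim_{M\to\infty}\varepsilon_M(F)=0 .\tag{24}
$$

### B. Long times

From now on $M\ge1$. The operator $s=i\partial_u$ increases at unit rate under the evolution generated by $L$, and it measures how far a quantum has moved away from the charge. Define

$$
b(s)=b_0+(1-b_0)\Big[\frac12+\frac{\arctan(s-s_0)}\pi\Big],\qquad S=\Gamma\big(\sqrt{b(s)}\;e^{-\kappa\omega_u}\big),
$$

with $0<b_0<1$ and $0<\kappa\le1/4$. The contraction $S$ favors states whose quanta are absent or outgoing. We show that it is almost monotone: if $\psi(t)=e^{-iKt}\psi$, with $\|\psi\|=1$ and $\|K\psi\|\le CT$, then

$$
\|S\psi(t)\|^2\ge\|S\psi\|^2-C(T\ell+T^3\ell^2t),\qquad t\ge0 .\tag{25}
$$

Put $\tilde\psi=S\psi(t)$, and let $\langle\cdot\rangle$ denote expectation in this unnormalized vector. Define

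$$
\gamma=\frac{b'}{2b},\qquad \mathbf f^+=\sqrt b\,e^{-\kappa\omega_u}\mathbf f,\qquad\mathbf f^-=b^{-1/2}e^{\kappa\omega_u}\mathbf f,\qquad\mathbf d=\mathbf f^--\mathbf f^+ .
$$

The functions $\mathbf f^\pm$ are transverse, and they are Schwartz functions of $u$, uniformly in $T$. By isotropy, $\langle d_i,f_j^+\rangle=a_0\delta_{ij}$. The number $a_0$ is real because $\langle f_i^-,f_j^+\rangle=\langle f_i,f_j\rangle$.

Commuting $S$ through $K$ gives $i\partial_t\tilde\psi=(h+T\tilde U)\tilde\psi$, where

$$
\begin{gathered}
\tilde U=d\Gamma(u+i\gamma)+\mathbf v\cdot\tilde{\boldsymbol\pi}+T\tilde{\boldsymbol\pi}^2/2m,\qquad\tilde{\boldsymbol\pi}=\boldsymbol\pi^+-\mathbf Y,\\
\boldsymbol\pi^+=\mathbf p-\boldsymbol{\mathcal P}-e\phi(\mathbf f^+),\qquad\mathbf Y=i\,d\Gamma(\hat{\mathbf k}\gamma)+e\,c(\mathbf d).
\end{gathered}\tag{26}
$$

The exponential factor in $S$ makes $\mathcal N^kS$ bounded for every $k$. Moreover $h\tilde\psi=SK\psi(t)-T\tilde U\tilde\psi$, so $\|\mathcal N^kh\tilde\psi\|\le CT(1+\|h\tilde\psi\|^{1/2})$. Taking $k=0$ first, we find for all times

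$$
\|\mathcal N^k\tilde\psi\|\le C,\qquad\|\mathcal N^kh\tilde\psi\|\le CT .\tag{27}
$$

Let $D=\langle d\Gamma(\gamma)\rangle\ge0$. Since $\gamma^{-1}\le C(1+s^2)$, the Schwarz inequality gives

$$
\|c(q)\tilde\psi\|\le C\sqrt D,\qquad\|\mathcal N^{-1/2}\mathbf Y\tilde\psi\|\le C\sqrt D ,\tag{28}
$$

for each of the Schwartz functions $q$ that occur below. The norm of $\tilde\psi$ changes at the rate

$$
\frac12\frac{d}{dt}\|\tilde\psi\|^2=TD-T\langle v_j\,d\Gamma(\hat k_j\gamma)\rangle-eT\operatorname{Im}\langle v_jc(d_j)\rangle+\frac{T^2}{2m}\operatorname{Im}\langle\tilde{\boldsymbol\pi}^2\rangle .\tag{29}
$$

We estimate the last three terms in turn.

*Recoil term.* Apply Eq. (10) with $P=m/4$ in each direction $\hat{\mathbf k}$, and use Eq. (27). This gives

$$
\langle v_j\,d\Gamma(\hat k_j\gamma)\rangle\le\frac D8+\frac4m\langle h\,d\Gamma(\gamma)\rangle\le\frac D8+CT\sqrt D .
$$

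*Quadratic term.* By transversality, $[Y_j,\pi_j^+]=d\Gamma(\gamma')-3e^2a_0$, which is self-adjoint. Therefore

$$
\operatorname{Im}\langle\tilde{\boldsymbol\pi}^2\rangle=\operatorname{Im}\langle(Y_j-2\pi_j^+)Y_j\rangle=O(\sqrt D).
$$

*Linear term.* This term is a time derivative up to a small remainder. By Eq. (17), $v_j=2(h+T)y_j-[h,y_j]$. The first part contributes $O(T\ell\sqrt D)$ to $\langle v_jc(d_j)\rangle$. For the second part put $Z=y_jc(d_j)$, so that

$$
\frac d{dt}\langle Z\rangle=i\langle[h,y_j]c(d_j)\rangle+iT\big(\langle\tilde U\tilde\psi,Z\tilde\psi\rangle-\langle Z\tilde U\rangle\big).
$$

The first term in the parentheses is $O(\ell\sqrt D)$. In $\langle Z\tilde U\rangle$, the part containing $T\tilde{\boldsymbol\pi}^2$ is $O(T\ell)$. In the rest, move $c(d_j)$ to the right. By Eqs. (17), (27) and (28), every term that then ends in an annihilation operator is $O(\ell\sqrt D)$.

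The only other term is the contraction $-ea_0\langle y_jv_j\rangle$, and only its imaginary part enters $\operatorname{Re}\,d\langle Z\rangle/dt$. We have $y_jv_j=y_j(h+T)y_j+y_j^2(h+T)$, and the first operator on the right is symmetric. The imaginary part is therefore $O(T\ell^2)$. Altogether,

$$
\operatorname{Im}\langle v_jc(d_j)\rangle=\frac d{dt}\operatorname{Re}\langle Z\rangle+O(T\ell\sqrt D+T^2\ell^2).\tag{30}
$$

Inserting the three estimates in Eq. (29) gives

$$
\frac d{dt}\Big[\frac12\|\tilde\psi\|^2+eT\operatorname{Re}\langle Z\rangle\Big]\ge\frac78TD-CT^2\ell\sqrt D-CT^3\ell^2\ge-CT^3\ell^2 .
$$

Since $|\langle Z\rangle|\le C\ell$, integration proves Eq. (25).

**Survival of the initial state.** Apply Eq. (25) to $\psi=\mathcal I\Omega$, and let $\Delta=T\ell+T^3\ell^2t$. The operator $S$ fixes $\Omega$ and has norm at most $e^{-\kappa}$ on its orthogonal complement. Hence $\psi(t)=\xi\otimes\Omega+O(\sqrt\Delta)$ for some $\xi$ with $\|\xi\|\le1$.

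Now use Eq. (19) at $\zeta=i$, once on $\mathcal I\Omega$ and once on $\xi\otimes\Omega$. Since $r$ commutes with the evolution, we obtain $[(h/T-i)^{-1}-i]\xi=O(\sqrt\Delta)$. By the gap (12), the part of $\xi$ orthogonal to $\psi_\sigma$ is $O(\sqrt\Delta)$. Returning to $\Psi$, we have proved

$$
\boxed{\;1-|\langle\Psi,e^{-iKt}\Psi\rangle|^2\le\varepsilon(T)+CT^3\ln^2(m/T)\,t\;}\tag{31}
$$

for all $t\ge0$, where $\varepsilon(T)\to0$ as $T\to0$.

**Decay of correlations.** Let $t_T$ be any time with $T^3\ell^2t_T\to0$, and put $z(t)=\langle\mathcal I\Omega,e^{-iKt}\mathcal I\Omega\rangle$. Uniformly up to $t_T$, we have $|z|\to1$ and $z(t+t')=z(t)z(t')+o(1)$. We claim that, uniformly for $0\le t\le t_T$,

$$
\langle\mathcal I\varphi',e^{-iKt}\mathcal I\varphi\rangle=z(t)\,\langle\varphi',e^{-iTtL}\varphi\rangle+o(1).\tag{32}
$$

For bounded $Tt$ this follows from Eq. (19). If either vector is $\Omega$, it follows from the survival estimate and unitarity. By density it remains to consider unit vectors $\varphi,\varphi'\perp\Omega$ with finitely many quanta of bounded energy, and large $Tt$. The free overlap is then small by the Riemann–Lebesgue lemma, and we must show the same for the left side.

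Given $\varepsilon>0$, make three choices in order:

1. Take $b_0$ small and $s_0$ large, so that $\|\Gamma(\sqrt b)\varphi'\|<\varepsilon$.
2. Take $\tau_0$ large, so that $\|\Gamma(\sqrt b)e^{-i\tau_0L}\varphi\|^2>1-\varepsilon$.
3. Take $\kappa$ so small that both inequalities hold with $S$ in place of $\Gamma(\sqrt b)$.

Starting Eq. (25) at time $\beta\tau_0$ shows that the expectation of $1-S^*S$ in $e^{-iKt}\mathcal I\varphi$ stays below $\varepsilon+o(1)$ up to $t_T$. Insert $1=S^*S+(1-S^*S)$ in the left side of Eq. (32). Its modulus is then at most $\varepsilon+\sqrt\varepsilon+o(1)$, which proves the claim.

### C. Saturation

Combine Eqs. (24), (31) and (32). The phases $z$ cancel. The physical correlation function does not depend on $M$, so we may let $M\to\infty$ after $T\to0$. The limit is described by

$$
\bar\pi(\tau)=p_1-\mathcal P_1-e\phi(e^{iu\tau}\hat wf_1),\qquad J(u)=\frac u{1-e^{-u}},\qquad\hat\varrho=1 .
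$$

This is the kinetic momentum of a quantum particle held still in the free thermal field, averaged over the window. For all continuous $F_1,F_2$ vanishing at infinity, and every $t_T$ with $T^3\ln^2(m/T)\,t_T\to0$, we obtain

$$
\boxed{\;\sup_{0\le t,t'\le t_T}\Big|\big\langle F_1(\beta\bar V(t))\,F_2(\beta\bar V(t'))\big\rangle_\Psi-\Big\langle F_1\Big(\frac{\bar\pi(Tt)}{m_*}\Big)F_2\Big(\frac{\bar\pi(Tt')}{m_*}\Big)\Big\rangle_\Omega\Big|\to0\;}\tag{33}
$$

To extract the dispersion, choose $F_1=F_2$ equal to $x$ on $[-R,R]$ and bounded by $|x|$, and let $R\to\infty$ after $T\to0$. The square of this function is also admissible in Eq. (33), so the equal-time terms converge as well.

The recoil $\mathcal P_1$ cancels in the increment $\bar\pi(\tau)-\bar\pi(0)$, which is linear in the field. The angular integral of $\epsilon_1^2$ is $8\pi/3$, and $J(u)+J(-u)=u\coth(u/2)$. The limiting dispersion of the velocity change, in physical units, is therefore

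$$
\langle\Delta v_1^2(t)\rangle=\frac{e^2T^2}{3\pi^2m_*^2}\int_0^\infty du\;u\coth\frac u2\;\hat w(u)^2\,(1-\cos uTt),\tag{34}
$$

with uniform convergence for $t\le t_T$.

Write $\coth(u/2)=1+2/(e^u-1)$ and subtract the vacuum term. The window can then be made narrow, so that $\hat w\to1$. Since

$$
\int_0^\infty du\,\frac{u\cos u\tau}{e^u-1}=\operatorname{Re}\psi^{(1)}(1+i\tau),
$$

the thermal part is exactly Eq. (1) with $m_r$ replaced by $m_*$. It saturates at $e^2T^2/9m_*^2$ and stays there for $\beta\ll t\le t_T$.

For times of order $\beta$, the untruncated mean square can also be computed. Use the state $e^{-\mathcal K^2}\Psi=\Psi+o(1)$, in which the high-energy transients of the initial preparation are filtered out. Apply Eq. (23) with $M=0$, $\varphi=\Omega$ and the window $w(\cdot-\tau)-w$. Its two terms are orthogonal, and the second is exactly the result in the absence of thermal radiation. Subtracting that result leaves

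$$
\big\|[\bar V(\beta\tau)-\bar V(0)]e^{-\mathcal K^2}\Psi\big\|^2-(\text{vacuum value})=\frac{2e^2T^2}{3\pi^2m_*^2}\int_0^\infty du\,\frac{u\,\hat w^2(1-\cos u\tau)}{e^u-1}+o(T^2).\tag{35}
$$

The recoil does not cancel in the distribution of the velocity at a single time. Take $\mathbf p=0$. The operator $e^{i\xi\bar\pi}e^{i\xi\mathcal P_1}$ is, up to a phase, the exponential of the line integral of the averaged free potential over a segment of length $\xi$. The phase is odd in $\hat k_1$ and integrates to zero. Taking the Gaussian expectation gives

$$
\ln\langle e^{i\xi\bar\pi}\rangle_\Omega=-\frac{e^2}{8\pi^2}\int_0^\infty\frac{du}u\,\coth\frac u2\;\hat w^2\int_{-1}^1dx\,\frac{1-x^2}{x^2}\,(1-\cos\xi ux).\tag{36}
$$

By Eq. (33), the distribution of $\beta\bar V(t)$ converges to that of $\bar\pi/m_*$ at every time up to $t_T$. The second and fourth cumulants of $\bar\pi$ are

$$
\frac{e^2}{6\pi^2}\int_0^\infty du\,u\coth\frac u2\,\hat w^2,\qquad\frac{e^2}{30\pi^2}\int_0^\infty du\,u^3\coth\frac u2\,\hat w^2 .
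$$

The excess kurtosis is thus proportional to $1/e^2$. The reason is that the momentum spread $eT$ on the plateau is smaller than the momentum $T$ of a single thermal photon. A classical trajectory driven by Gaussian noise cannot show this effect.

## V. Summary and concluding remarks

We have shown that the saturation found in Ref. [2] is a property of the full minimally coupled quantum theory at low temperature. The self-force and the couplings beyond the dipole approximation affect the limiting dispersion only through the effective mass.

In the Langevin description, saturation follows from the vanishing time integral of the force correlation. The corresponding fact at arbitrary coupling is Eq. (13): low-lying excitations of the dressed charge have velocities proportional to their energy, rather than to its square root. This turns the leading noise term into a time derivative, Eq. (30), and bounds the escape rate by $CT^3\ell^2$. For an electron at room temperature the scale $m^2/T^3$ is about ten seconds, whereas $\beta$ is about $2.5\times10^{-14}$ s.

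Several limitations remain.

- The exponent $3$ agrees with the golden-rule estimate [5], but we have not proved that the plateau ends at that time. The logarithm is probably an artifact of Eq. (17).
- At times much longer than $\beta$ we control the limiting statistics and their dispersion, but not the contribution of rare events to untruncated moments.
- The constants depend on the charge and the cutoff, and they are not explicit.
- The proofs use only $0\le1/m_*\le1/m$. Strict positivity is known at weak coupling [15], and we do not address it at strong coupling.
- Spin and relativistic kinematics are not included.

## References

[1] A. O. Caldeira and A. J. Leggett, Physica A **121**, 587 (1983); H. Grabert, P. Schramm and G.-L. Ingold, Phys. Rep. **168**, 115 (1988).

[2] J.-T. Hsiang, T.-H. Wu and D.-S. Lee, arXiv:0908.3756.

[3] G. W. Ford, J. T. Lewis and R. F. O'Connell, Phys. Rev. A **37**, 4419 (1988); J.-T. Hsiang and B.-L. Hu, arXiv:2209.02219.

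[4] M. Seriu and C.-H. Wu, arXiv:0711.2203; V. A. De Lorenci and C. C. H. Ribeiro, arXiv:1902.00041.

[5] E. Joos and H. D. Zeh, Z. Phys. B **59**, 223 (1985); K. Sinha and P. W. Milonni, arXiv:2204.11113, and the work of Oxenius cited there.

[6] W. De Roeck and J. Fröhlich, arXiv:0906.5178; W. De Roeck and A. Kupiainen, arXiv:1107.4832.

[7] H. Spohn, *Dynamics of Charged Particles and Their Radiation Field* (Cambridge University Press, 2004).

[8] F. Hiroshima, arXiv:math-ph/0607014.

[9] M. Loss, T. Miyao and H. Spohn, arXiv:math-ph/0605005.

[10] D. Hasler and O. Siebert, arXiv:2007.01250.

[11] C. Gérard, Ann. Henri Poincaré **1**, 443 (2000).

[12] A. Pizzo, Ann. Henri Poincaré **4**, 439 (2003).

[13] V. Jakšić and C.-A. Pillet, Commun. Math. Phys. **176**, 619 (1996); M. Merkli, arXiv:math-ph/0410014.

[14] J. Dereziński and C. Gérard, Rev. Math. Phys. **11**, 383 (1999).

[15] V. Bach, T. Chen, J. Fröhlich and I. M. Sigal, J. Funct. Anal. **243**, 426 (2007).

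[16] R. J. Glauber, Phys. Rev. **131**, 2766 (1963).

[17] W. G. Faris and R. B. Lavine, Commun. Math. Phys. **35**, 39 (1974).

[18] T. Kato and K. Masuda, J. Math. Soc. Japan **30**, 169 (1978).

[19] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
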